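\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Standing assumptions}
\newtheorem*{problemcn}{MFG problem with common noise}
\newtheorem*{problemncn}{MFG problem without common noise}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathcal P}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}

\title[A short proof of the Lacker--Webster theorem]{A short proof of the Lacker--Webster theorem on translation invariant mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacker and Webster showed that, for translation invariant coefficients, a random shift turns an equilibrium of a mean field game without common noise into a strong equilibrium of a game with common noise. This note gives a simpler proof. The shift is treated as a stochastic integral along the measure flow, so that optimality can be checked without solving a further equation and without any uniqueness argument. As a result, every strong solution of the equation for the shift yields an equilibrium.
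\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to simplify the proof of a theorem of Lacker and Webster \cite[Theorem 2.5]{LW}, which builds an equilibrium of a mean field game (MFG) \emph{with common noise} out of an equilibrium of a game \emph{without} it. In both games, an agent with state $X$ and control $\alpha$ who faces a measure flow $\mu$ receives the reward
\begin{equation} \label{def:J}
J(X,\mu,\alpha) := \int_0^T f(t,X_t,\mu_t,\alpha_t)dt + g(X_T,\mu_T).
\end{equation}
Informally, the two problems read as follows.

\begin{problemcn}
Find a random measure $\mu$ and a control $\alpha$ such that
\[
\begin{cases}
\alpha \text{ maximizes } \E J(X,\mu,\alpha) \text{ with } \mu \text{ held fixed, subject to} \\
dX_t = [b_0(t,\mu_t) + b(t,X_t,\mu_t,\alpha_t)]dt + \sigma(t,X_t,\mu_t,\alpha_t)dW_t + \sigma_0(t,\mu_t)dB_t, \\
\text{and } \mu = \text{Law}(X \, | \, B).
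\end{cases}
\]
\end{problemcn}

\begin{problemncn}
Find a deterministic measure $\bar\mu$ and a control $\alpha$ such that
\[
\begin{cases}
\alpha \text{ maximizes } \E J(Y,\bar\mu,\alpha) \text{ with } \bar\mu \text{ held fixed, subject to} \\
dY_t = b(t,Y_t,\bar\mu_t,\alpha_t)dt + \sigma(t,Y_t,\bar\mu_t,\alpha_t)dW_t, \\
\text{and } \bar\mu = \text{Law}(Y).
\end{cases}
\]
\end{problemncn}

Suppose that $b$, $\sigma$, $f$, and $g$ do not change when the state and the measure are shifted together. The construction of \cite{LW} starts from a solution $(\bar\mu,\alpha,Y)$ of the second problem and solves
\begin{equation} \label{def:qSDE}
dq_t = b_0(t,\bar\mu_t(\cdot - q_t))dt + \sigma_0(t,\bar\mu_t(\cdot - q_t))dB_t, \quad q_0 = 0.
\end{equation}
The theorem states that $\mu = \bar\mu(\cdot - q)$, $\alpha$, and $X = Y + q$ solve the first problem, provided that weak existence and pathwise uniqueness hold for \eqref{def:qSDE}.

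The delicate point is optimality. The control $\alpha$ must be compared with controls on other probability spaces, where one knows only that the common noise $B'$ and the measure $\mu'$ have the joint law of $(B,\mu)$. The proof in \cite{LW} finds the right shift on such a space in three steps:
\begin{enumerate}
\item Solve \eqref{def:qSDE} again, now driven by $B'$, to get a process $q'$.
\item Use uniqueness to show that $(B',q')$ has the law of $(B,q)$.
\item Use the $B'$-measurability of $q'$ and $\mu'$ to combine the laws of $(B',q')$ and $(B',\mu')$.
\end{enumerate}
We dispense with these steps. The shift already appears in the state equation of the competing agent, as the integral $\int b_0(t,\mu'_t)dt + \int\sigma_0(t,\mu'_t)dB'_t$. Equation \eqref{def:qSDE} says that $\mu$ is $\bar\mu$ shifted by the corresponding integral, and this is a property of the law of $(B,\mu)$, which every competitor inherits. One substitution then yields both the state equation and optimality.

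The original proof is not long, so the gain lies mainly in what the argument requires. The verification uses only the continuity of the It\^o integral and integration by parts. The Yamada--Watanabe theorem is needed only to produce the process $q$ named in the statement. In particular, uniqueness for \eqref{def:qSDE} can be dropped from the hypotheses.

MFGs originate in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e, and Caines \cite{HMC}, and a general theory of weak and strong equilibria with common noise is due to Carmona, Delarue, and Lacker \cite{CDL}. Lacker and Webster trace their construction to a model of Gu\'eant, Lasry, and Lions \cite{GLL}. Bayraktar and Zhang \cite{BZ} applied it to a rank-based game, in which $q$ is simply a multiple of $B$. Shifting by an additive common noise is also a standard device without translation invariance; see \cite{CDLL} and, more recently, \cite{Djete}. We know of no proof of the theorem in its full generality other than that of \cite{LW}.

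The ingredients below are not new. The construction, the use of translation invariance, and the check of the fixed point condition are those of \cite{LW}. The converse theorem in \cite[Section 4]{LW} already defines the shift of an \emph{equilibrium} as an integral, although it still treats competitors by solving an SDE and assuming uniqueness. The invariance in law of stochastic integrals is classical (see \cite[Chapter IV]{RY}), and our proof of it uses the familiar averaging that also underlies the forward integral of Russo and Vallois \cite{RV}. The contribution of this note is to apply that fact to the competitors.

Section \ref{se:main} contains the definitions, the theorem, and its complete proof. Section \ref{se:application} applies the theorem in a case where uniqueness fails, and Section \ref{se:converse} shows that the remaining hypothesis on $q$ is necessary.

\section{Main results} \label{se:main}
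The setting is that of \cite[Section 2]{LW}. Fix $T>0$ and write $\C^d = C([0,T];\R^d)$, with the uniform norm. For a Polish space $E$, the set $\P(E)$ of Borel probability measures carries the weak topology. The time-$t$ marginal of $\nu \in \P(\C^d)$ is $\nu_t$. For a measure $\nu$ on $\R^d$ or $\C^d$ and a point $q$ of the same space, $\nu(\cdot - q)$ is the image of $\nu$ under $x \mapsto x+q$. The maps $(t,\nu) \mapsto \nu_t$ and $(\nu,q) \mapsto \nu(\cdot - q)$ are continuous.

\begin{definition}
Call $D \subset \P(\R^d)$ \emph{translation invariant} if it contains all translates of its elements. Call a function $F$ on $\R^d \times D$ \emph{translation invariant} if
\[
F(x+q,\nu(\cdot - q)) = F(x,\nu) \quad \text{for all } x,q \in \R^d, \ \nu \in D.
\]
\end{definition}

Fix such a set $D$, a closed subset $A$ of a Euclidean space, an initial law $\lambda \in \P(\R^d)$, an exponent $p \ge 0$, and coefficients
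\begin{align*}
(b,\sigma,f) &: [0,T] \times \R^d \times D \times A \to \R^d \times \R^{d \times m} \times \R, \\
(b_0,\sigma_0) &: [0,T] \times D \to \R^d \times \R^{d \times m_0}, \qquad g : \R^d \times D \to \R.
\end{align*}

\begin{assumption}
All coefficients are jointly measurable, and $b$, $\sigma$, $f$, $g$ are translation invariant in $(x,\nu)$ for every $(t,a)$.
\end{assumption}

A measurable real function on a subspace extends measurably to the whole space, so we may regard $b_0$ and $\sigma_0$ as Borel functions on $[0,T] \times \P(\R^d)$. Filtrations are taken complete, which costs no generality. Wiener processes are understood relative to the given filtration, and $(\F^B_t)$ is the completed filtration generated by $B$. As in \cite{LW}, writing an equation includes the requirement that its integrals exist. The reward $J$ is given by \eqref{def:J}.

\begin{definition}[Strong common-noise solution] \label{def:cn}
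Let $(\Omega,(\F_t),P)$ be a filtered probability space and $\mu$ a random element of $\P(\C^d)$. The tuple $(\Omega,(\F_t),P,B,W,\mu,\alpha,X)$ is a \emph{strong CN solution} if:
\begin{enumerate}
\item $B$ and $W$ are independent Wiener processes in $\R^{m_0}$ and $\R^m$, and $X$ is a continuous adapted process in $\R^d$ with initial law $\lambda$.
\item $\alpha$ is progressive with values in $A$, and $\E\int_0^T|\alpha_t|^pdt < \infty$.
\item $X$ satisfies
\begin{equation} \label{def:SDE-X}
\begin{split}
dX_t = {}& b(t,X_t,\mu_t,\alpha_t)dt + \sigma(t,X_t,\mu_t,\alpha_t)dW_t \\
& + b_0(t,\mu_t)dt + \sigma_0(t,\mu_t)dB_t.
\end{split}
\end{equation}
\item $\E J(X,\mu,\alpha) \ge \E' J(X',\mu',\alpha')$ for every \emph{CN competitor}. This means a tuple $(B',W',\mu',\alpha',X')$, on any filtered probability space, which satisfies (1--3) and for which $(B',\mu')$ has the law of $(B,\mu)$.
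\item $\mu = P(X \in \cdot \, | \, B)$ a.s., and for each $t$ we have $\mu_t \in D$ a.s.
\end{enumerate}
\end{definition}

\begin{definition}[Strong no-common-noise solution] \label{def:ncn}
Let $\bar\mu \in \P(\C^d)$ be deterministic. The tuple $(\Omega,(\F_t),P,W,\bar\mu,\alpha,Y)$ is a \emph{strong NCN solution} if:
\begin{enumerate}
\item $W$ is a Wiener process in $\R^m$, and $Y$ is a continuous adapted process in $\R^d$ with initial law $\lambda$.
\item $\alpha$ is progressive with values in $A$, and $\E\int_0^T|\alpha_t|^pdt < \infty$.
\item $Y$ satisfies
\begin{equation} \label{def:SDE-Y}
dY_t = b(t,Y_t,\bar\mu_t,\alpha_t)dt + \sigma(t,Y_t,\bar\mu_t,\alpha_t)dW_t.
\end{equation}
\item $\E J(Y,\bar\mu,\alpha) \ge \E' J(Y',\bar\mu,\alpha')$ for every \emph{NCN competitor}. This means a tuple $(W',\alpha',Y')$, on any filtered probability space, which satisfies (1--3) with the same $\bar\mu$.
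\item $Y$ has law $\bar\mu$, and $\bar\mu_t \in D$ for all $t$.
\end{enumerate}
\end{definition}

The second line of \eqref{def:SDE-X} deserves a name. Given a Wiener process $B$ and a random element $\mu$ of $\P(\C^d)$, let
\[
I_t(B,\mu) := \int_0^t b_0(s,\mu_s)ds + \int_0^t \sigma_0(s,\mu_s)dB_s.
\]
This is defined whenever each $\mu_t$ is a.s.\ a Borel function of $(B_s)_{s \le t}$ and
\begin{equation} \label{def:integrable}
\int_0^T \left(|b_0(t,\mu_t)| + |\sigma_0(t,\mu_t)|^2\right)dt < \infty \quad \text{a.s.}
\end{equation}
Both conditions concern only the law of $(B,\mu)$. The same is true of the integral:

\begin{lemma} \label{le:law}
The law of $(\mu,I(B,\mu))$ is determined by the law of $(B,\mu)$.
\end{lemma}
\begin{proof}
The adapted processes $h^n_t := n\int_{(t-1/n)^+}^t\sigma_0(s,\mu_s)ds$ converge a.s.\ to $\sigma_0(\cdot,\mu_\cdot)$ in $L^2[0,T]$. Replacing $\sigma_0(\cdot,\mu_\cdot)$ by $h^n$ in $I(B,\mu)$ therefore gives processes $I^n$ which converge to $I(B,\mu)$ uniformly in probability \cite[Proposition 3.2.26]{KS}. Since $h^n$ is absolutely continuous, integration by parts gives
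\[
I^n_t = \int_0^t b_0(s,\mu_s)ds + h^n_tB_t - \int_0^t \dot h^n_s B_s\,ds.
\]
Thus $I^n$ is a Borel function of $(B,\mu)$, and this function does not depend on the probability space. Now let $n \to \infty$ in the law of $(\mu,I^n)$.
\end{proof}

A solution of \eqref{def:qSDE} is \emph{strong} if it is adapted to $(\F^B_t)$. Recall the Yamada--Watanabe theorem (\cite{YW}; \cite[Corollary 5.3.23]{KS}): if weak existence and pathwise uniqueness hold for an SDE with Borel coefficients and a fixed initial point, then it has exactly one solution for any given driving Wiener process, and this solution is strong. The following result therefore contains \cite[Theorem 2.5]{LW}.

\begin{theorem} \label{th:main}
Let $(\Omega,(\F_t),P,W,\bar\mu,\alpha,Y)$ be a strong NCN solution, on a space enlarged if necessary to carry a Wiener process $B$ in $\R^{m_0}$ independent of $(W,\alpha,Y)$. Let $q$ be any strong solution of \eqref{def:qSDE}; when weak existence and pathwise uniqueness hold, $q$ is the unique solution. Set $X := Y+q$ and $\mu := \bar\mu(\cdot - q)$. Then $(\Omega,(\F_t),P,B,W,\mu,\alpha,X)$ is a strong CN solution.
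\end{theorem}
\begin{proof}
Equation \eqref{def:qSDE} says that $q = I(B,\mu)$. Consider any filtered space, the original one included, carrying Wiener processes $B',W'$, a control $\alpha'$, and a random measure $\mu'$ such that $(B',\mu')$ has the law of $(B,\mu)$. Put $q' := I(B',\mu')$. By Lemma \ref{le:law}, $(\mu',q')$ has the law of $(\mu,q)$, and so $\mu' = \bar\mu(\cdot - q')$ a.s. Hence, for continuous adapted processes related by $X' = Y'+q'$, translation invariance shows that $b,\sigma,f,g$ take the same values at $(X'_t,\mu'_t)$ as at $(Y'_t,\bar\mu_t)$. Since $dq'$ is the second line of \eqref{def:SDE-X} and $q'_0=0$, we obtain
\begin{equation} \label{eq:key}
\begin{gathered}
X' \text{ solves \eqref{def:SDE-X}} \iff Y' \text{ solves \eqref{def:SDE-Y}}, \\
X'_0 = Y'_0, \qquad J(X',\mu',\alpha') = J(Y',\bar\mu,\alpha') \quad \text{a.s.}
\end{gathered}
\end{equation}

On the original space, \eqref{eq:key} gives (1--3) of Definition \ref{def:cn}. For a CN competitor, it shows that $(W',\alpha',Y')$ with $Y' := X'-q'$ is an NCN competitor, which gives (4):
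\[
\E' J(X',\mu',\alpha') = \E' J(Y',\bar\mu,\alpha') \le \E J(Y,\bar\mu,\alpha) = \E J(X,\mu,\alpha).
\]
Finally, $q$ is a function of $B$, while $Y$ is independent of $B$ and has law $\bar\mu$. The conditional law of $Y+q$ given $B$ is thus $\bar\mu(\cdot - q) = \mu$, whose marginals lie in $D$. This is (5).
\end{proof}

\begin{remark}
The rewards in \eqref{eq:key} agree as random variables. The proof therefore needs no growth conditions on $f$ and $g$, and it is valid under any convention for expectations that fail to exist, provided the same one is used in both games.
\end{remark}

\section{Applications} \label{se:application}
The existence results in \cite[Section 3]{LW} and \cite[Section 4]{BZ} rely only on the statement of the theorem, and so they follow from Theorem \ref{th:main} without change. Here is a case which the original hypothesis excludes.

Let $d=m=m_0=1$, let $D$ consist of the measures with a finite first moment, and write $M(\nu)$ for the mean of $\nu$. Start from any strong NCN solution with $M(\bar\mu_t)=0$ for all $t$. The simplest is $\alpha=0$ and $Y=W$, for the data $A=\R$, $\lambda=\delta_0$, $b=a$, $\sigma=1$, $f=-a^2$, and $g=0$. Using the real cube root, set
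\[
b_0(t,\nu) = 3M(\nu)^{1/3}, \qquad \sigma_0(t,\nu) = 3M(\nu)^{2/3}.
\]
Then \eqref{def:qSDE} becomes the classical example of It\^o and Watanabe (see \cite[Section 5.2]{KS}),
\[
dq_t = 3q_t^{1/3}dt + 3q_t^{2/3}dB_t, \quad q_0=0.
\]
Both $q=0$ and $q=B^3$ are strong solutions. Theorem \ref{th:main} yields two strong equilibria with the same control, namely $\bar\mu$ and $\bar\mu(\cdot - B^3)$. Step (2) of the argument recalled in the introduction is unavailable here, because a solution chosen on a competitor's space need not be the shift of $\mu'$. The integral $I(B',\mu')$ is always the correct one.

\section{The converse} \label{se:converse}
The equivalence \eqref{eq:key} can also be read in the other direction. This gives a converse for strong solutions, again with no uniqueness assumption. We do not revisit the converse for weak solutions in \cite[Section 4]{LW}, where $\bar\mu$ may be random.

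Consider a strong CN solution satisfying \eqref{def:integrable}. The increments of $B$ after time $t$ are independent of $\F_t$, so $\mu_t = P(X_t \in \cdot \, | \, \F^B_t)$, as noted in \cite[Remark 2.3]{LW}. Hence $I(B,\mu)$ is defined and is adapted to $(\F^B_t)$.

\begin{proposition} \label{pr:converse}
Let $(\Omega,(\F_t),P,B,W,\mu,\alpha,X)$ be a strong CN solution satisfying \eqref{def:integrable}. Put $q := I(B,\mu)$ and $Y := X-q$, and suppose that $\mu = \bar\mu(\cdot - q)$ a.s.\ for a deterministic measure $\bar\mu$. Then $q$ is a strong solution of \eqref{def:qSDE}, and $(\Omega,(\F_t),P,W,\bar\mu,\alpha,Y)$ is a strong NCN solution.
\end{proposition}
\begin{proof}
The process $q$ is adapted to $(\F^B_t)$, and substituting $\mu = \bar\mu(\cdot - q)$ in its definition gives \eqref{def:qSDE}. The conditional law of $Y$ given $B$ is $\mu(\cdot + q) = \bar\mu$, and $\bar\mu_t \in D$ by translation invariance of $D$. This is (5) of Definition \ref{def:ncn}.

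The derivation of \eqref{eq:key} used only that $q$ is a strong solution of \eqref{def:qSDE}, so \eqref{eq:key} is available and gives (1--3). Given an NCN competitor $(W',\alpha',Y')$, adjoin an independent Wiener process $B'$ by taking a product space. Let $\mu'$ be the same function of $B'$ as $\mu$ is of $B$. By \eqref{eq:key}, $X' := Y' + I(B',\mu')$ defines a CN competitor with the same reward, and (4) follows from the optimality of the CN solution.
\end{proof}

In particular, let $q$ be any solution of \eqref{def:qSDE} for which $Y+q$ and $\mu=\bar\mu(\cdot - q)$ form a strong CN solution. Then $q = I(B,\mu)$, so $q$ is strong. The hypothesis on $q$ in Theorem \ref{th:main} is therefore necessary as well as sufficient.

\end{document}
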